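# The minimax complexity of decentralized stochastic optimization with compressed communication

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to universal constants, how many rounds $n$ nodes need to minimize an average of smooth functions from stochastic gradients. The network has spectral gap $\rho$, and every message passes through a $\delta$-contractive compressor. We treat nonconvex, convex and strongly convex objectives, and the lower bounds hold for all randomized algorithms.

The optimal transient time for nonconvex problems is $\Theta\big(n\ln^2(e+n\sqrt\rho)/(\delta^2\rho)\big)$. The best previous bound was $O(n^3/(\delta^4\rho^4))$. The result is also new without compression: we close the logarithmic gaps between the known upper and lower bounds, and show that the known lower bounds cannot be attained.

## 1. Problem and results

### 1.1 Model

The network is a symmetric stochastic matrix $W\in\mathbb R^{n\times n}$ with $1-\lambda_2(W)\ge\rho$. Nodes $i\ne j$ are neighbors if $w_{ij}>0$. Node $i$ holds an $L$-smooth function $f_i:\mathbb R^d\to\mathbb R$, and the objective is $f=\frac1n\sum_i f_i$.

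In one **round**, each node does two things.

1. It queries one stochastic gradient of $f_i$. Given the past, the answers are independent and unbiased, with variance at most $\sigma^2$.
2. It chooses a vector $v$, and it and its neighbors observe $\mathcal C(v)$. Given the past, $\mathbb E\|\mathcal C(v)-v\|^2\le(1-\delta)\|v\|^2$.

Queries, messages and the final outputs $\hat x_i$ may be arbitrary randomized functions of the node's history. The algorithm knows $W$ and the problem parameters. There are three problem classes.

- **(N)** $f(0)-\inf f\le\Delta$. The goal is $\frac1n\sum_i\mathbb E\|\nabla f(\hat x_i)\|^2\le\epsilon^2$.
- **(C)** Each $f_i$ is convex, and $f$ has a minimizer with $\|x^*\|\le R$. Put $\Delta=LR^2$. The goal is $\frac1n\sum_i\mathbb Ef(\hat x_i)-f^*\le\epsilon$.
- **(S)** Each $f_i$ is $\mu$-strongly convex, and $f(0)-f^*\le\Delta$. Put $\kappa=L/\mu$. The goal is as in (C).

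We normalize the starting point by $\zeta^2:=\frac1n\sum_i\|\nabla f_i(0)\|^2\le2L\Delta$. For larger $\zeta$, the upper bounds increase only by an additive $O\big(\delta^{-1}\rho^{-1/2}\ln(e+\zeta^2/(L\Delta))\big)$. There is no other assumption on heterogeneity.

Let $T^*$ be the least $T$ such that, for every admissible $W$ and every $d$, some $T$-round algorithm meets the goal for all admissible functions, oracles and compressors.

### 1.2 Main theorem

Throughout, $\asymp$ and $\gtrsim$ hide universal constants, and
$$\tau=\frac1{\delta\sqrt\rho}.$$

**Theorem 1.** There is a universal $c_0>0$ with the following property. Let $n^{-2}\le\rho\le c_0$, $\delta\in(0,1]$ and $\sigma\ge0$. Assume $\epsilon^2\le c_0L\Delta$ in (N), $\epsilon\le c_0\Delta$ in (C) and (S), and $\kappa\ge1/c_0$ in (S). Then
$$\text{(N)}\qquad T^*\asymp\frac{L\Delta\sigma^2}{n\epsilon^4}+\tau\,\frac{L\Delta}{\epsilon^2}\ln\Big(e+\frac{\delta\rho\,\sigma^2}{\epsilon^2}\Big),$$
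$$\text{(C)}\qquad T^*\asymp\frac{\sigma^2R^2}{n\epsilon^2}+\tau\sqrt{\frac{LR^2}{\epsilon}}\,\ln\Big(e+\frac{\delta\rho\,\sigma^2R}{L^{1/2}\epsilon^{3/2}}\Big),$$
$$\text{(S)}\qquad T^*\asymp\frac{\sigma^2}{n\mu\epsilon}+\tau\sqrt\kappa\,\big(\mathsf a+\mathsf b\min\{\mathsf a,\mathsf b\}\big),$$
where $\mathsf a=\ln(\Delta/\epsilon)$ and $\mathsf b=\ln\big(e+\delta\rho\sigma^2/(\sqrt{L\mu}\,\epsilon)\big)$.

The upper bounds hold for all $\rho\in[n^{-2},1]$. The theorem also holds for unbiased compressors with $\mathbb E\|\mathcal C(v)-v\|^2\le\omega\|v\|^2$, with $\delta=1/(1+\omega)$.

All three formulas come from one quantity. A gradient step with a total batch of $B$ samples costs the network
$$\mathsf c(B)=\frac Bn+\tau\ln(e+\delta\rho B)$$
rounds. The function $\mathsf c$ is positive, increasing and concave, so constant factors in $B$ change it only by constant factors.

The *transient time* is the number of rounds after which a method matches the rate of centralized SGD on $nT$ samples. Section 5 gives the formal definition.

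**Corollary 2.** Put $\mathsf h=\ln(e+n\sqrt\rho)$. For fixed $L,\mu,\Delta,R$ and $\sigma>0$, the optimal transient times have order
$$\text{(N)}\ \ \frac{n\,\mathsf h^2}{\delta^2\rho},\qquad\text{(C)}\ \ n^{1/3}\Big(\frac{\mathsf h}{\delta\sqrt\rho}\Big)^{4/3},\qquad\text{(S)}\ \ \frac{\mathsf h^2+\ln(n/\delta)}{\delta\sqrt\rho}.$$

### 1.3 Previous results and what is new

**With compression.** The known transient times are as follows.

| Method | Nonconvex | Strongly convex |
|---|---|---|
| CEDAS [1] (unbiased compressors) | $O(n^3\delta^{-6}\rho^{-4})$ | $O(n\delta^{-3}\rho^{-2})$ |
| CED-EF [2] | $O(n^3\delta^{-4}\rho^{-4})$ | $\tilde O(n\delta^{-2}\rho^{-2})$ |
| This paper | $\Theta(n\delta^{-2}\rho^{-1}\mathsf h^2)$ | $\Theta\big(\delta^{-1}\rho^{-1/2}(\mathsf h^2+\ln\frac n\delta)\big)$ |

On a ring, the nonconvex bound drops from $n^{11}/\delta^4$ to $n^3/\delta^2$. The results of [1, 2] in the last column need strong convexity or the Polyak–Łojasiewicz (PL) condition only for $f$. Our upper bound on the transient time also holds under that assumption (Section 3.2). MoTEF [3] needs $O\big(L\Delta(\frac{\sigma^2}{n\epsilon^4}+\frac{\sigma}{\delta\rho^{5/2}\epsilon^3}+\frac1{\delta\rho^3\epsilon^2})\big)$ rounds for (N).

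For compressed averaging, Toghani and Uribe [5] obtained acceleration when the relative compression error is $O(n^{-2})$. Yang et al. [4] recently achieved $O(\tau\ln(1/\rho)\ln(1/\epsilon))$ rounds for any compressor, by driving the squared relative error of each message down to $O(\rho^2)$. They left offline stochastic optimization as future work.

**Without compression.** Upper and lower bounds that agree up to logarithmic factors are known for (N) [6, 7] and (C) [8]. Accelerated upper bounds with extra logarithms are known for (S) [8, 9]. The lower bounds in [6, 7, 8] concern zero-respecting or linear-span algorithms. Theorem 1 with $\delta=1$ exceeds them by a factor of up to $\ln n$, applies to all algorithms, and is tight.

**New ingredients.**

1. Accelerated gossip tolerates a *constant* relative compression error. This gives averaging in $O(\tau\ln(1/\epsilon))$ rounds (Lemma 4).
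2. The same gossip reduces independent noise by an additional factor $\sqrt\rho$, even with a biased nonlinear compressor (Lemmas 3 and 4).
3. On a subdivided expander, collecting $B$ samples that use a newly found direction takes $\Omega(\mathsf c(B))$ rounds (Proposition 7).

**Borrowed ideas.** The algorithm uses difference compression [10], its combination with momentum [5], repeated compression [11, 4], gradient tracking [13] and gradient accumulation [6]. We control the tracking error by Bregman divergences, as in [14].

The lower bound uses the chain function and random rotations of [15], random hiding of a link [16], splitting of a chain between distant nodes [17], erasure compressors [11, 12], and a clipped convex chain in the spirit of [18]. The trade-off between neighborhood size and sampling time appears, up to logarithms, in [19]. Expanders are used in [20] to obtain an extra logarithm for a different, deterministic problem.

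**Scope.** The bounds are worst-case over networks with a given gap and compressors with a given $\delta$. They do not determine the bit complexity of a particular compressor; see [21] for a bandwidth model. The algorithm uses minibatches and inner loops, and all their rounds are counted.

## 2. Compressed gossip

### 2.1 A Laplacian that smooths noise

Fix a spanning tree $\mathcal T$ of the network, and let $\deg_i$ be the degree of $i$ in $\mathcal T$. Put
$$\pi_i=\frac{\deg_i}{2n-2}\ge\frac1{2n},\qquad\gamma=\frac{\rho}{12}.$$
For arrays $X=(X_1,\dots,X_n)$ of vectors we use the inner product $\langle X,Y\rangle=\sum_i\pi_i\langle X_i,Y_i\rangle$. The *mean* of $X$ is $\bar X=\sum_i\pi_iX_i$, and $X^\perp=X-\mathbf 1\bar X$. Define
$$(\Lambda X)_i=\frac1{4\deg_i}\sum_{j\ne i}\big(w_{ij}+\mathbb 1[ij\in\mathcal T]\big)(X_i-X_j).$$
Let $\Lambda^+$ be the pseudoinverse, and put
$$\|X\|_*^2=\langle X,\Lambda^+X\rangle,\qquad|X|^2=\gamma\big(\|X\|_*^2+\|X\|^2\big).$$

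**Lemma 3.**

(i) $\Lambda$ is self-adjoint, its kernel consists of the constant arrays, and its other eigenvalues lie in $[\gamma,1]$. In particular $|X|^2\le2\|X\|^2$.

(ii) If $N$ has independent centered rows with $\mathbb E\|N_i\|^2\le v/(n\pi_i)^2$, then $\mathbb E|N|^2\le33\sqrt\rho\,v$.

*Proof.* For $u\in\mathbb R^n$ let
$$D_W=\sum_{i<j}w_{ij}(u_i-u_j)^2,\qquad D_{\mathcal T}=\sum_{ij\in\mathcal T}(u_i-u_j)^2,\qquad D=D_W+D_{\mathcal T}.$$
The matrix $(\pi_i\Lambda_{ij})$ is symmetric, and
$$\frac{\langle u,\Lambda u\rangle}{\|u\|^2}=\frac{D}{4\sum_i\deg_iu_i^2}.$$
This is at most $1$ because $D\le2\sum_i(1+\deg_i)u_i^2$.

For the gap, shift $u$ so that $\sum_iu_i=0$. Root the tree, and let $p(i)$ be the parent of $i$. Then
$$\sum_i\deg_iu_i^2=\sum_{i\ne\text{root}}(u_i^2+u_{p(i)}^2)\le3\sum_iu_i^2+2D_{\mathcal T}\le\frac{3D}\rho.$$
Centering at the $\pi$-mean only decreases the left side. This proves (i).

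For (ii), let $k=\lceil\rho^{-1/2}\rceil\le n$, and take a subtree with $k$ vertices that contains $i$. For any $u$, some vertex $j$ of the subtree has $u_j^2\le k^{-1}\sum_lu_l^2$, and $(u_i-u_j)^2\le kD$. Since $1/k\le12k\gamma$,
$$u_i^2\le24k\Big(\frac D4+\gamma\sum_l\deg_lu_l^2\Big).$$
Hence
$$\big((\Lambda+\gamma I)^{-1}\big)_{ii}=\max_u\frac{\pi_iu_i^2}{\langle u,(\Lambda+\gamma I)u\rangle}\le24k\deg_i.$$
Since $\Lambda^+\preceq2(\Lambda+\gamma I)^{-1}$, we get $\gamma\operatorname{tr}\Lambda^+\le96\gamma kn\le16n\sqrt\rho$. Finally, $\pi_i\mathbb E\|N_i\|^2\le2v/n$, so independence gives
$$\mathbb E|N|^2\le\frac{2v}n\,\gamma\operatorname{tr}(\Lambda^++I)\le33\sqrt\rho\,v.\qquad\square$$

### 2.2 Acceleration with constant-accuracy messages

A **register** is a pair of arrays $\mathbf X=(X,H)$. Node $i$ knows $X_i$, and both $i$ and its neighbors know $H_i$. Linear combinations of registers need no communication. We measure the error of a register by the seminorm
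$$[\![\mathbf X]\!]^2=\|X^\perp\|^2+\|X-H\|^2.$$

To **refresh** $H$ towards $Y$, repeat $H_i\leftarrow H_i+\mathcal C(Y_i-H_i)$ for $\lceil6/\delta\rceil$ rounds. This multiplies $\mathbb E\|Y-H\|^2$ by at most $e^{-6}<1/400$.

Let $a_t=t/4$, $A_t=t(t+1)/8$ and $S=\lceil28/\sqrt\gamma\rceil$. A **block** takes a register $(X^0,H^0)$, sets $Z^0=X^0$, and performs the following for $t=1,\dots,S$:
$$\begin{aligned}
Y^t&=(A_{t-1}X^{t-1}+a_tZ^{t-1})/A_t,\\
H^t&=H^{t-1}\text{ refreshed towards }Y^t,\\
Z^t&=Z^{t-1}-a_t\Lambda H^t,\\
X^t&=(A_{t-1}X^{t-1}+a_tZ^t)/A_t.
\end{aligned}$$
It returns $(X^S,H^S)$ and takes $O(\tau)$ rounds. Let $\mathrm{Mix}_m$ denote $m\ge1$ consecutive blocks.

**Lemma 4.** $\mathrm{Mix}_m$ preserves the mean of the first component. For every register $\mathbf X$ and all arrays $U,N$,
$$\mathbb E\,[\![\mathrm{Mix}_m(\mathbf X+(U+N,0))]\!]^2\le2^{-m}\big([\![\mathbf X]\!]^2+\|U\|^2+|N|^2\big).$$

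*Proof.* The mean is preserved because $\Lambda H^t$ has mean zero. The block commutes with adding one constant array to all variables. We may therefore assume that $X^t,Y^t,Z^t$ have mean zero. Put $E^t=H^t-Y^t$ and
$$\Phi_t=A_t\|X^t\|^2+\|Z^t\|_*^2,$$
$$D_t=a_t\|Y^t\|^2+A_{t-1}\|Y^t-X^{t-1}\|^2+A_t\|X^t-Y^t\|^2.$$
We show that $\Phi_t$ decreases by about $D_t$, and that $D_t$ pays for the compression errors.

The update of $Z$ gives
$$\|Z^t\|_*^2-\|Z^{t-1}\|_*^2=-2\langle Y^t+E^t,a_tZ^t\rangle-\|Z^t-Z^{t-1}\|_*^2.$$
We have $Z^t-Z^{t-1}=(A_t/a_t)(X^t-Y^t)$, $\Lambda\preceq I$ and $A_t\ge2a_t^2$. Hence
$$\|Z^t-Z^{t-1}\|_*^2\ge2A_t\|X^t-Y^t\|^2.$$
Since $a_tZ^t=A_tX^t-A_{t-1}X^{t-1}$, expanding squares gives
$$\begin{aligned}-2\langle Y^t,a_tZ^t\rangle={}&A_{t-1}\|X^{t-1}\|^2-A_t\|X^t\|^2-a_t\|Y^t\|^2\\&-A_{t-1}\|Y^t-X^{t-1}\|^2+A_t\|X^t-Y^t\|^2.\end{aligned}$$
Together these yield $\Phi_t-\Phi_{t-1}\le-D_t-2\langle E^t,a_tZ^t\rangle$.

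We also have $a_tZ^t=a_tY^t+A_{t-1}(Y^t-X^{t-1})+A_t(X^t-Y^t)$. By Cauchy–Schwarz, $\|a_tZ^t\|^2\le2A_tD_t$. Therefore
$$\Phi_t-\Phi_{t-1}\le-\tfrac12D_t+4A_t\|E^t\|^2.\tag{1}$$

Let $\varepsilon_t=A_t\mathbb E\|E^t\|^2$. Then $400\varepsilon_1\le\|X^0-H^0\|^2$. For $t\ge2$ we have $A_t\le3A_{t-1}$ and
$$Y^t-H^{t-1}=(Y^t-X^{t-1})+(X^{t-1}-Y^{t-1})-E^{t-1}.$$
So $400\varepsilon_t\le9(\mathbb ED_t+\mathbb ED_{t-1}+\varepsilon_{t-1})$. Summing over $t$ gives
$$5\sum_t\varepsilon_t\le\tfrac14\sum_t\mathbb ED_t+\|X^0-H^0\|^2.$$
Combine this with the sum of (1):
$$\mathbb E\Phi_S+\tfrac14\sum_t\mathbb ED_t+\sum_t\varepsilon_t\le P:=\|X^0\|_*^2+\|X^0-H^0\|^2.$$
Since $A_S\|X^S-H^S\|^2\le2D_S+2A_S\|E^S\|^2$, it follows that
$$\mathbb E[\![(X^S,H^S)]\!]^2\le\frac{8P}{A_S}\le\frac{64P}{S^2}\le\frac{\gamma P}{12}.$$

For the first block, the triangle inequality gives $\gamma P\le3([\![\mathbf X]\!]^2+2\|U\|^2+|N|^2)$. For each later block, $\gamma P$ is at most the squared seminorm of its input. $\square$

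This proof uses only Lemma 3(i). It therefore also applies with uniform $\pi$, $\Lambda=(I-W)/2$ and $\gamma=\rho/2$. The spanning tree is needed only for the noise bound in Lemma 3(ii).

## 3. Upper bounds

If $\mathcal C$ is unbiased with parameter $\omega$, then $\mathcal C/(1+\omega)$ is contractive with $\delta=1/(1+\omega)$. So it suffices to treat contractive compressors.

### 3.1 The algorithm

Put $\tilde f_i=f_i/(n\pi_i)$. Each $\tilde f_i$ is $2L$-smooth, and $f=\sum_i\pi_i\tilde f_i$. Write $\nabla F(Y)=(\nabla\tilde f_i(Y_i))_i$.

Step $k$ has a momentum $\beta_k\in[0,1]$, a stepsize $\eta_k\le1/L$ and a target noise level $s_k>0$. Put
$$B_k=\sigma^2/s_k^2,\qquad m_k=11+\lceil\log_2(1+\delta\rho B_k)\rceil.$$
Increase $m_1$ by $\lceil\log_2(1+2\zeta^2/s_1^2)\rceil$, using the known bound on $\zeta$.

Start with $\mathbf X_{-1}=\mathbf X_0=\mathbf V_0=0$ and $G_0=0$. Step $k$ is:

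1. $\mathbf Y_k=\mathbf X_{k-1}+\beta_k(\mathbf X_{k-1}-\mathbf X_{k-2})$.
2. Node $i$ averages $\lceil B_k/n+\tau\rceil$ stochastic gradients at $Y_{k,i}$ and divides by $n\pi_i$. This gives an array $G_k=\nabla F(Y_k)+N_k$.
3. $\mathbf V_k=\mathrm{Mix}_{m_k}\big(\mathbf V_{k-1}+(G_k-G_{k-1},0)\big)$.
4. $\mathbf X_k=\mathrm{Mix}_{11}(\mathbf Y_k-\eta_k\mathbf V_k)$.

Step $k$ takes $O(\mathsf c(B_k))$ rounds, apart from the increase of $m_1$. In each application below, $L\Delta/s_1^2$ is at most polynomial in the number of steps. So the increase of $m_1$ costs a constant factor plus $O(\tau\ln(e+\zeta^2/(L\Delta)))$ rounds.

Let $x_k,y_k,g_k,\nu_k$ be the means of $X_k,Y_k,G_k,N_k$. By Lemma 4, $V_k$ has mean $g_k$. Therefore
$$y_k=x_{k-1}+\beta_k(x_{k-1}-x_{k-2}),\qquad x_k=y_k-\eta_kg_k.$$
The noise $\nu_k$ is conditionally centered, and $\mathbb E\|\nu_k\|^2\le s_k^2$.

Write $e_k^X=\mathbb E[\![\mathbf X_k]\!]^2$, and define $e^Y_k$ and $e^V_k$ in the same way. Put
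$$b_k=\mathbb E\|x_k-y_k\|^2,\qquad u_k=\mathbb E\|\nabla F(Y_k)-\nabla F(Y_{k-1})\|^2\ \ (k\ge2),\qquad u_1=0.$$
Fix positive weights with $w_{k+1}\le3w_k$. For a sequence $a$, write $[a]=\sum_kw_ka_k$, summed over all steps.

**Lemma 5.** $\Sigma:=[e^X+e^Y]\le[u+s^2]/(200L^2)$.

*Proof.* Lemma 3(ii) with $v=\sigma^2/\tau$ gives $\mathbb E|N_k|^2\le33\delta\rho\sigma^2$. Hence $\mathbb E|N_k-N_{k-1}|^2\le132\,\delta\rho B_ks_k^2$. Also $\|\nabla F(0)\|^2\le2\zeta^2$. With $q=2^{-11}$, Lemma 4 and the triangle inequality give
$$e_k^V\le q(e^V_{k-1}+u_k+133s_k^2),\qquad e_k^X\le2q(e_k^Y+e_k^V/L^2),\qquad e_k^Y\le6e^X_{k-1}+3e^X_{k-2}.$$
Shifting an index by one costs a factor of at most $3$ in $[\cdot]$. So
$$[e^V]\le\tfrac{133}{2045}[u+s^2],\qquad[e^Y]\le45[e^X],\qquad[e^X]\le\tfrac2{1958}[e^V]/L^2.$$
Finally, $46\cdot\frac2{1958}\cdot\frac{133}{2045}<\frac1{200}$. $\square$

Put $F_k=\mathbb Ef(x_k)-\inf f$. Smoothness and $1/n\le2\pi_i$ give
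$$\frac1n\sum_i\mathbb Ef(X_{k,i})-\inf f\le2(F_k+Le_k^X).\tag{2}$$

### 3.2 Nonconvex objectives

Take $\beta_k=0$ and $\eta_k=1/(2L)$, so that $y_k=x_{k-1}$. We have $\mathbb E\|g_k-\nabla f(y_k)\|^2\le4L^2e_k^Y+s_k^2$. The descent lemma and the identity $2\langle a,b\rangle=\|a\|^2+\|b\|^2-\|a-b\|^2$ give
$$F_k\le F_{k-1}-\frac{\mathbb E\|\nabla f(y_k)\|^2}{4L}+\xi_k,\qquad\xi_k:=-\frac L2b_k+Le_k^Y+\frac{s_k^2}{4L}.\tag{3}$$

Since $u_k\le4L^2(b_{k-1}+2e_k^Y+2e_{k-1}^Y)$, Lemma 5 gives $168\Sigma\le12[b]+[s^2]/L^2$. Hence
$$[\xi]\le-L\Sigma+\frac{[s^2]}{2L}.\tag{4}$$

Take $w_k=1$, $s_k^2=\epsilon^2/16$ and $K=\lceil32L\Delta/\epsilon^2\rceil$ steps. Node $i$ outputs $Y_{k,i}$ for a uniformly random $k\le K$. By (3) and (4),
$$\frac1n\sum_i\mathbb E\|\nabla f(\hat x_i)\|^2\le\frac4K\sum_k\big(\mathbb E\|\nabla f(y_k)\|^2+L^2e_k^Y\big)\le\frac{16L\Delta}K+\frac{\epsilon^2}2\le\epsilon^2.$$
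The cost is $O(K\mathsf c(\sigma^2/\epsilon^2))$ rounds. This is the upper bound in (N).

*The PL case.* Suppose only that $\|\nabla f\|^2\ge2\mu(f-f^*)$, with no convexity of the $f_i$. Take $w_k=(1-\frac1{2\kappa})^{-k}$ and $s_k^2=\mu\Delta w_k^{-1/2}$. Since $\sum_{k\le K}w_k^{1/2}\le4\kappa w_K^{1/2}$, inequalities (3) and (4) give $F_K+Le_K^X\le3\Delta w_K^{-1/2}$. By (2), accuracy $\epsilon$ costs
$$O\Big(\kappa\sum_{0\le j\le\log_2(\Delta/\epsilon)}\mathsf c\big(2^{-j}\sigma^2/(\mu\epsilon)\big)\Big)$$
rounds. For fixed $\kappa$ this has the same order as the bound for (S) below.

### 3.3 Convex and strongly convex objectives

Run epochs of $K$ steps. In the $t$-th step of an epoch use
$$\beta=\max\Big\{0,\frac{t-2}{t+1}\Big\},\qquad\eta=\frac t{8L(t+1)}.$$
Define the affine model and its error by
$$l_k(x)=\sum_i\pi_i\big(\tilde f_i(Y_{k,i})+\langle\nabla\tilde f_i(Y_{k,i}),x-Y_{k,i}\rangle\big),\qquad Q_k=f-l_k.$$
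The gradient of $l_k$ is $g_k-\nu_k$. Convexity and $2L$-smoothness give
$$\frac1{4L}\|\nabla F(\mathbf 1x)-\nabla F(Y_k)\|^2\le Q_k(x)\le L\big(\|x-y_k\|^2+\|Y_k^\perp\|^2\big).\tag{5}$$
Put $r_k=\mathbb EQ_k(x_{k-1})$.

**One epoch.** Index its steps by $t=1,\dots,K$, and let $\Gamma_t=t(t+1)/2$. Define $z_0=x_0$ and $tz_t=\Gamma_tx_t-\Gamma_{t-1}x_{t-1}$. The choice of $\beta$ gives $\Gamma_ty_t=\Gamma_{t-1}x_{t-1}+tz_{t-1}$. Hence
$$z_t-z_{t-1}=\frac{t+1}2(x_t-y_t)=-\frac t{16L}g_t.$$
Since $l_t$ is affine and $l_t(x^*)\le f^*$,
$$\Gamma_tf(x_t)\le\Gamma_{t-1}\big(f(x_{t-1})-Q_t(x_{t-1})\big)+tf^*+t\langle g_t-\nu_t,z_t-x^*\rangle+\Gamma_tQ_t(x_t).$$
The two inner products satisfy
$$t\langle g_t,z_t-x^*\rangle\le8L\big(\|z_{t-1}-x^*\|^2-\|z_t-x^*\|^2\big)-4L\Gamma_t\|x_t-y_t\|^2,$$
$$-t\,\mathbb E\langle\nu_t,z_t-x^*\rangle=\frac{t^2}{16L}\mathbb E\|\nu_t\|^2\le\frac{\Gamma_ts_t^2}{8L}.$$
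For $t\ge2$ we have $\Gamma_{t-1}\ge\Gamma_t/3$. For $t=1$ we have $y_1=x_0$, so $r_1\le Le_1^Y$ by (5). Bound $Q_t(x_t)$ by (5) and sum over the epoch:
$$\Gamma_KF_K\le8L\,\mathbb E\|x_0-x^*\|^2+\sum_{t=1}^K\Gamma_t\xi_t,\tag{6}$$
where now
$$\xi_t:=-\frac{r_t}3-3Lb_t+\frac43Le_t^Y+\frac{s_t^2}{8L}.$$

**The error terms.** Return to the global index $k$. Insert $\nabla F(\mathbf 1x_{k-1})$ in the definition of $u_k$ and use (5):
$$u_k\le8Lr_k+8L^2(b_{k-1}+e_{k-1}^Y).$$
Lemma 5 then gives $176L\Sigma\le[8r+24Lb+s^2/L]$. Therefore
$$[\xi]\le-L\Sigma+[s^2]/L.\tag{7}$$

**Class (C).** Use one epoch with $K=\lceil8\sqrt{LR^2/\epsilon}\rceil$, $s^2=L\epsilon/(4K)$ and $w_t=\Gamma_t/\Gamma_K$. Then (6) and (7) give $F_K+Le_K^X\le\epsilon/2$. By (2), the last iterates meet the goal. The cost is $O(K\mathsf c(K\sigma^2/(L\epsilon)))$, which is the upper bound in (C).

**Class (S).** Use $J=\lceil\log_2(4\Delta/\epsilon)\rceil$ epochs with $K=\lceil12\sqrt\kappa\rceil$. In epoch $j$ take $s^2=2^{-j}L\Delta/K$ and weights $4^j\Gamma_t/\Gamma_K$. These weights satisfy $w_{k+1}\le3w_k$, also across epochs.

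Strong convexity gives $8L\,\mathbb E\|x_0-x^*\|^2\le\Gamma_KF_0/4$ in (6). Multiply (6) for epoch $j$ by $4^j/\Gamma_K$, sum over $j$, and apply (7):
$$4^J(F_{JK}+Le_{JK}^X)\le\Delta+\sum_{j=1}^J2^j\Delta\le2^{J+1}\Delta.$$
By (2), the goal is met.

With $B_\epsilon=\sigma^2/(\sqrt{L\mu}\,\epsilon)$, the cost is $O\big(\sqrt\kappa\sum_{j=0}^{J-1}\mathsf c(2^{-j}B_\epsilon)\big)$. Each logarithm in this sum is at most $\mathsf b$, and it is $O(1)$ once $j\ge2\mathsf b$. This gives the upper bound in (S).

## 4. Lower bounds

We use the erasure compressor. Independently for each node and round, the message is *delivered* with probability $\delta$, meaning $\mathcal C(v)=v$. Otherwise $\mathcal C(v)=0$. For the unbiased class, a delivered message is $v/\delta$, and the proof is unchanged.

### 4.1 The network

We use the existence of cubic expanders. There is $\lambda_0>0$ such that, for every even $m\ge4$, some $3$-regular graph on $m$ vertices has Laplacian gap at least $\lambda_0$. For large $m$ this follows from [22]. For the remaining $m$, take any connected cubic graph.

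**Lemma 6.** For $n^{-2}\le\rho\le c_0$ there are an admissible network of maximum degree $3$ and an integer $\ell\asymp\rho^{-1/2}$, divisible by $8$ and with $36\ell^2\le1/\rho$, such that:

(i) at most $6\cdot2^{r/\ell}$ simple paths with $r$ edges end at any given node;

(ii) there are node sets $S_0,S_1$, each of size at least $n/8$, at distance at least $\ell/8$ from each other.

*Proof.* Let $\ell=8\lfloor c_1\rho^{-1/2}\rfloor$ with a small universal $c_1\le1/48$. Then $n\ge6\ell$, and $\ell\ge8$ if $c_0$ is small.

Take a cubic expander on $m=2\lfloor n/(3\ell-1)\rfloor\ge4$ *branch vertices*, and replace each edge by a path of length $\ell$. This gives $m(3\ell-1)/2$ vertices. Lengthen one path, to length at most $4\ell$, to reach exactly $n$ vertices. Give every edge the weight $1/6$, and put the remaining weight on the diagonal.

Let $u$ have mean zero on the branch vertices. Let $D$ be the sum of $(u_v-u_{v'})^2$ over all edges. Expansion and Cauchy–Schwarz give $\sum_{a\text{ branch}}u_a^2\le4\ell D/\lambda_0$. If $v$ lies on a path $e$ with endpoint $a$, then $u_v^2\le2u_a^2+8\ell D_e$, where $D_e$ is the contribution of $e$ to $D$. Summing over $v$ gives $\sum_vu_v^2=O(\ell^2D)$. So the gap is $\Omega(\ell^{-2})$, which is at least $\rho$ for small $c_1$.

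A simple path has at most three choices for its first edge, and two choices at each later branch vertex. It meets at most $1+r/\ell$ branch vertices. This proves (i).

For (ii), let $S_0$ be the nodes within distance $\ell/8$ of a branch vertex. Let $S_1$ be the nodes at distance at least $\ell/4$ from every branch vertex. Both sets have at least $3m\ell/8$ nodes, and $n\le3m\ell$. $\square$

### 4.2 How fast a chain can be discovered

Let $u_1,\dots,u_K\in\mathbb R^d$ be orthonormal, and write $z_j=\langle u_j,x\rangle$. Fix $\alpha>0$. A **chain** is a function
$$f(x)=\frac\nu2\|x\|^2+\sum_{j=1}^K\phi_j(x)$$
whose *links* $\phi_j$ have three properties:

- $\phi_j$ depends on the vectors $u_l$ only through $u_1,\dots,u_j$;
- $\|\nabla\phi_j\|\le G_j$ everywhere;
- for $j\ge2$, $\nabla\phi_j(x)=0$ whenever $|z_{j-1}|,|z_j|\le\alpha\|x\|$.

Rescaling the argument or the value of a chain gives a chain.

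We place link $j$ on the set $S_{j\bmod2}$:
$$f_i=\frac\nu2\|x\|^2+\sum_ja_{ij}\phi_j,\qquad a_{ij}=\frac{n\,\mathbb 1[i\in S_{j\bmod2}]}{|S_{j\bmod2}|}\le8.$$
Then $\frac1n\sum_if_i=f$ and $\zeta\le8G_1$.

Let $J(x)=1+\max\{j:|z_j|>\alpha\|x\|\}$, with $\max\emptyset=0$. All links beyond $J(x)$ have zero gradient at $x$. Define $p_j$ by $1/p_j=1+\sigma^2/(64G_j^2)$. In round $t$, the oracle of node $i$ draws an independent uniform $U_{i,t}\in[0,1]$ and returns, with $J=J(x)$,
$$\nu x+\sum_{j<J}a_{ij}\nabla\phi_j(x)+\frac{\mathbb 1[U_{i,t}\le p_J]}{p_J}\,a_{iJ}\nabla\phi_J(x).\tag{8}$$
The last term is omitted if $J=K+1$. This oracle is unbiased, and its variance is at most $\sigma^2$.

Call $x$ **$k$-blind** if $|z_j|\le\alpha\|x\|$ for all $j\ge k$.

**Proposition 7.** There is a universal $c>0$ with the following property. Let $2\le N\le k\le K$, and suppose $G_j\le G$ for $k-N<j\le k$. Let
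$$T\le cN\,\mathsf c(\sigma^2/G^2),$$
and let $d$ be sufficiently large. Then for every $T$-round algorithm there are $u_1,\dots,u_K$ such that
$$\frac1n\sum_i\Pr(\hat x_i\text{ is }k\text{-blind})\ge\frac14.$$

*Proof.* **Step 1: levels.** For $s<t$, write $(v,s)\leadsto(v',t)$ if there are a walk $v=v_0,\dots,v_r=v'$, with $r\ge0$, and rounds $s\le t_0<\dots<t_{r-1}<t$ such that the message of $v_l$ in round $t_l$ is delivered. This relation is transitive. It depends only on the deliveries in rounds $s,\dots,t-1$.

Call $(v,t)$ *$j$-lucky* if $a_{vj}\ne0$ and $U_{v,t}\le p_j$. The *level* of $(v,t)$ is the largest $h\in\{0,\dots,K\}$ for which there is a sequence
$$(v_1,t_1)\leadsto\dots\leadsto(v_h,t_h)\leadsto(v,t)$$
in which each $(v_j,t_j)$ is $j$-lucky. Levels depend only on the deliveries and the variables $U$.

**Step 2: levels grow slowly.** Fix a node $i$, and let $P$ be the probability that $(i,T+1)$ has level at least $k$. Define $p$ by $1/p=1+\sigma^2/(64G^2)$. We give three conditions, each of which implies $P\le1/2$.

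(a) Level $k$ requires $N$ pairs $(v,t)$ with $U_{v,t}\le p$. By Markov's inequality, $P\le npT/N$. So $T\le N/(2np)$ suffices.

(b) Consecutive links lie in different sets $S_0,S_1$. Level $k$ therefore requires a walk ending at $i$ with $r=(N-1)\ell/8$ delivered hops in increasing rounds. Thus
$$P\le3^r\binom Tr\delta^r\le\Big(\frac{3e\delta T}r\Big)^r.$$
So $T\le r/(6e\delta)$ suffices.

(c) Let $V(g)$ be the largest expected number of nodes $v$ with $(v,t-g)\leadsto(v',t)$, over all targets $(v',t)$. Erasing loops, we may restrict to simple paths. A given path with $r$ edges can be crossed in $g$ rounds with probability
$$\Pr(\mathrm{Bin}(g,\delta)\ge r)\le4^{-r/\ell}e^{\delta g(4^{1/\ell}-1)}\le4^{-r/\ell}e^{3\delta g/\ell}.$$
By Lemma 6(i),
$$V(g)\le6e^{3\delta g/\ell}\sum_{r\ge0}2^{-r/\ell}\le12\ell\,e^{3\delta g/\ell}.$$

Level $k$ requires $N$ pairs with $U\le p$, joined to each other and to $(i,T+1)$ by $\leadsto$. Let $g_1,\dots,g_N\ge1$ be the time gaps; their sum is at most $T$. The $N$ relations involve disjoint sets of rounds. They are therefore independent of each other, and of the variables $U$. Counting such sequences in expectation gives
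$$P\le\sum_{g_1+\dots+g_N\le T}\ \prod_{l=1}^NpV(g_l)\le e^{4\delta T/\ell}\Big(p\sum_{g\ge1}e^{-4\delta g/\ell}V(g)\Big)^N\le e^{4\delta T/\ell}\Big(\frac{12p\ell^2}\delta\Big)^N.$$
Put $M=\ln(\delta/(12p\ell^2))$, so that $M\ge\ln(\delta\rho/p)$. If $M\ge1$ and $T\le NM\ell/(8\delta)$, then $P\le e^{-NM/2}\le1/2$.

Since $\ell/\delta\asymp\tau$, the largest of the three thresholds is $\gtrsim N\mathsf c(1/p)\gtrsim N\mathsf c(\sigma^2/G^2)$. Hence $P\le1/2$ for a suitable $c$.

**Step 3: no algorithm gets ahead of its level.** Draw $(u_1,\dots,u_K)$ uniformly at random. Condition on the deliveries, the variables $U$, and the randomness of the algorithm. All levels are now fixed. Treat the outputs as queries in round $T+1$.

Consider a modified execution. At a pair $(v,t)$ of level $h$, the oracle uses (8) with $J(x)$ replaced by
$$J_h(x)=1+\max\{j\le h:|z_j|>\alpha\|x\|\}.$$
Given $x$, this answer depends only on $u_1,\dots,u_h$, unless $(v,t)$ is $(h+1)$-lucky. In that case it depends only on $u_1,\dots,u_{h+1}$.

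Every pair reached from $(v,t)$ has level at least $h$, and at least $h+1$ in the lucky case. An undelivered message is $0$. By induction on $t$, the history and the query at a pair of level $h$ are functions of $u_1,\dots,u_h$ alone.

Given $u_1,\dots,u_h$, each $u_j$ with $j>h$ is uniform on the unit sphere of a subspace of dimension $d-h$. By Chebyshev's inequality, the query has $|z_j|>\alpha\|x\|$ with probability at most $1/(\alpha^2(d-K))$.

Take $d\ge K+4n(T+1)K/\alpha^2$. Then with probability at least $3/4$, this happens for no query and no $j$ above its level. On that event $J_h(x)=J(x)$ at every query, so the true and modified executions coincide. Every output of level less than $k$ is then $k$-blind.

By Step 2, each $\hat x_i$ is $k$-blind with probability at least $1/4$. Average over $i$, and fix a choice of $u_1,\dots,u_K$ that attains at least the average. $\square$

Conditions (a) and (c) do not use the placement of the links. The logarithmic term is therefore present even when all nodes hold the same function.

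### 4.3 The nonconvex instance

Let $\Psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Let $\Phi(t)=\pi+2\arctan t$. With $z_0=1$, put
$$h_j=\Psi(-z_{j-1})\Phi(-z_j)-\Psi(z_{j-1})\Phi(z_j),\qquad\phi_j(x)=\Big(1-\Psi\Big(\frac{\|x\|}{2R_0}\Big)\Big)h_j.$$
For all $R_0\ge1$ we have $\|\nabla\phi_j\|\le G_0$, with a universal $G_0\ge1$. Take $R_0=2G_0K+1$, $\alpha=1/(4R_0)$ and $\nu=1/2$, and call the resulting function $F$.

This is a chain. If $\|x\|\ge2R_0$, the cutoff and its gradient vanish. Otherwise $|z_{j-1}|\le\alpha\|x\|$ implies $|z_{j-1}|\le\frac12$, so $h_j$ and its gradient vanish.

Any sum of distinct $h_j$ has value and gradient $O(K)$. Its Hessian in the coordinates $z$ is tridiagonal with bounded entries. The first two derivatives of the cutoff are $O(1/K)$. So there is a universal $C_1$ such that all local functions are $C_1$-smooth and $F(0)-\inf F\le C_1K$.

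We claim that $\|\nabla F(x)\|\ge\frac12$ at every $K$-blind point.

- If $\|x\|>R_0$, then $\|\nabla F(x)\|\ge\|x\|/2-G_0K\ge\frac12$.
- If $\|x\|\le R_0$, the cutoff is inactive and $|z_K|<1$. Let $j\ge1$ be the first index with $|z_j|<1$. Then $|z_{j-1}|\ge1$, so $\partial h_j/\partial z_j\le-1$. Every partial derivative of every $h_l$ is nonpositive. Hence $\langle u_j,\nabla F(x)\rangle\le-1+z_j/2\le-\frac12$.

Now set $f(x)=(La^2/C_1)F(x/a)$ with $a=8C_1\epsilon/L$, and take $K=\lfloor L\Delta/(64C_1^2\epsilon^2)\rfloor$. Gradients are multiplied by $8\epsilon$. For small $c_0$, this instance belongs to (N) and $K\ge2$.

Apply Proposition 7 with $N=k=K$ and $G=8G_0\epsilon$. If $T\le cK\mathsf c(\sigma^2/G^2)$, the mean squared gradient at the outputs is at least $\frac14(4\epsilon)^2>\epsilon^2$. This proves the lower bound in (N).

### 4.4 The strongly convex and convex instances

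Put $\theta=\sqrt{130/\kappa}\le\frac12$, $q=1-\theta$ and $\nu=\theta^2/q$. Let $\psi_j$ vanish on $(-\infty,0]$ and have derivative $\min\{t,\theta q^{j-1}\}$ for $t>0$. With $z_0=1$, put
$$\phi_j(x)=\psi_j\Big(z_{j-1}-z_j-2\alpha\sqrt{1+\|x\|^2}\Big),$$
where $z_K$ is replaced by $0$ in the last link. Call the resulting function $F$.

Let $k$ be the largest integer with $\Delta q^{2k}>128\epsilon$. For small $c_0$ we have $k\asymp\mathsf a/\theta$ and $k\ge\lceil1/\theta\rceil$. Choose $K$ so large that
$$\varrho^2:=\sum_{j=k}^{K-1}q^{2j}\ge\frac{q^{2k}}{2\theta}.$$
Then choose $\alpha$ sufficiently small in terms of $\theta,k,K$.

**The instance is admissible.** The function $F$ is a chain with $G_j=2\theta q^{j-1}$. Also $F\ge0$ and $F(0)\le\theta$.

We have $0\le\psi_j''\le1$ almost everywhere, and $\sum_j\psi_j'\le1$. So along any line, the second derivative of a local function lies almost everywhere in
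$$\big[\nu-16\alpha,\ \nu+8(2+2\alpha\sqrt K)^2\big]\subset[\theta^2/2,\,65].$$
Set $f(x)=(\Delta/\theta)F(x/a)$, where $\Delta/(\theta a^2)=L/65$. The local functions of $f$ are $L$-smooth and $\mu$-strongly convex, and $f(0)-f^*\le\Delta$. After this scaling,
$$G_j^2=\tfrac4{65}L\theta\Delta q^{2j-2}\le\sqrt{L\mu}\,\Delta q^{2j-2},\qquad\zeta^2\le64G_1^2\le2L\Delta.$$

**Blind points are suboptimal.** Let $F^0$ be $F$ with $\alpha=0$. Then
$$F^0(x)-2\alpha(1+\|x\|)\le F(x)\le F^0(x).$$
The minimizer of $F^0$ is $x^\circ=\sum_{j=1}^{K-1}q^ju_j$. Indeed, at $x^\circ$ link $j$ has slope $\theta q^{j-1}$, and $-\theta q^{j-1}+\theta q^j+\nu q^j=0$.

Let $x$ be $k$-blind, and put $y=\|x-x^\circ\|$. Projecting onto $u_k,\dots,u_{K-1}$ gives
$$y\ge\varrho-\alpha\sqrt K(\|x^\circ\|+y).$$
For small $\alpha$ this forces $y\ge\varrho/2$. For small $\alpha$ and all such $y$,
$$F(x)-\min F\ge\frac\nu2y^2-2\alpha(1+\|x^\circ\|+y)\ge\frac\nu4y^2\ge\frac{\theta q^{2k}}{32}.$$
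Thus $f(x)-f^*\ge\Delta q^{2k}/32>4\epsilon$ at every $k$-blind point.

**Counting rounds.** We have $\Delta q^{2k}\le512\epsilon$ and $q\ge e^{-2\theta}$. So the links $k-N<j\le k$ satisfy $G_j^2\le512\sqrt{L\mu}\,\epsilon\,e^{4\theta N}$. Proposition 7 gives
$$T^*\gtrsim N\,\mathsf c\big(e^{-4\theta N}B_\epsilon\big)\quad\text{for every }2\le N\le k,\qquad B_\epsilon=\frac{\sigma^2}{\sqrt{L\mu}\,\epsilon}.$$
We use three values of $N$.

- $N=\lceil1/\theta\rceil$ gives $T^*\gtrsim\sigma^2/(n\mu\epsilon)$.
- $N=k$ gives $T^*\gtrsim\tau\sqrt\kappa\,\mathsf a$.
- If $\mathsf b\ge8$, take $N=\min\{k,\lfloor\mathsf b/(8\theta)\rfloor\}$. The logarithm in $\mathsf c$ is then at least $\mathsf b-4\theta N\ge\mathsf b/2$, so $T^*\gtrsim\tau\sqrt\kappa\,\mathsf b\min\{\mathsf a,\mathsf b\}$. If $\mathsf b<8$, the previous bound already implies this one.

This proves the lower bound in (S).

For (C), apply (S) with initial gap $\Delta'=C_2\epsilon$ and $\mu=2\Delta'/R^2$, where $C_2$ is a large universal constant. When $LR^2/\epsilon$ is large enough, the hypotheses of (S) hold. Its instances then belong to (C), because $\|x^*\|^2\le2\Delta'/\mu=R^2$ and $\Delta'\le LR^2$. Here $\mathsf a\asymp1$ and $\kappa\asymp LR^2/\epsilon$, so the bound (S) becomes the bound (C). This completes the proof of Theorem 1. $\square$

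## 5. Transient times

Fix $L,\mu,\Delta,R$ and $\sigma>0$ as in Theorem 1, and let $n$ be large. Constants in this section may depend on the fixed parameters.

The centralized accuracy after $nT$ samples is $\epsilon_T=(nT)^{-1/4}$ in (N), $(nT)^{-1/2}$ in (C), and $(nT)^{-1}$ in (S). Fix a sufficiently large constant $C$. The *optimal transient time* is the least $T_0$ such that $T^*\le T$ at accuracy $C\epsilon_T$ for all $T\ge T_0$.

*Proof of Corollary 2.* At accuracy $C\epsilon_T$, the first term in Theorem 1 contributes at most $T/2$. It remains to find when the second term is at most a constant times $T$.

In (N), put $x=\sqrt{T/n}/\tau$. In (C), put $x=T^{3/4}/(n^{1/4}\tau)$. In both cases the second term divided by $T$ has order
$$\frac{\ln(e+xn\sqrt\rho)}x.$$
So the threshold is $x\asymp\mathsf h$.

In (S), put $x=T/\tau$. For $x\ge1$ we have $\mathsf a\asymp\ln(n\tau)+\ln x$ and $\mathsf b\asymp\mathsf h+\ln x$, and $\mathsf b=O(\mathsf a)$. The ratio has order $(\mathsf a+\mathsf b^2)/x$. So the threshold is $x\asymp\ln(n\tau)+\mathsf h^2$. Finally, $\ln(n\tau)\asymp\ln(n/\delta)$ because $\rho\ge n^{-2}$. $\square$
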